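\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\floatstyle{ruled}
\newfloat{algorithm}{H}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\euler}{\mathsf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\BL}{\mathsf{BL}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\VL}{\mathsf{VL}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Online Stochastic Matching with Integral Arrival Rates:\\ Simpler Algorithms and Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the known I.I.D.\ model of online bipartite matching with integral arrival rates, Brubach, Sankararaman, Srinivasan, and Xu proved competitive ratios of (a) $0.705$ for edge weights and (b) $0.7299$ for vertex weights. Their proofs round an LP solution to a sparse graph and then evaluate its possible local configurations numerically. We give short, self-contained proofs of both guarantees, using new polynomial-time algorithms. The constants also improve, to (a) $0.7149$ and (b) $0.7307$.

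Both algorithms give each arrival a random list of two neighbors, ordered with a bias that grows over time. The bias makes one linear identity hold on every edge, whatever its LP value. The edge-weighted bound then follows from a product formula, and the vertex-weighted bound from a single induction. Each ratio is obtained from one elementary integral.
\end{abstract}

\section{Introduction.}

An advertising platform knows its advertisers in advance, but must assign each impression at the moment it appears. Online bipartite matching models this with a graph $G=(U,V,E)$, where $U$ holds the offline vertices and $V$ holds the types of online vertices. In the \emph{known I.I.D.} model, the types of the arrivals are independent samples from a distribution given to the algorithm. The arrival rates are \emph{integral} if the expected number of arrivals of each type is an integer.

For integral rates, the main results of Brubach, Sankararaman, Srinivasan, and Xu~\cite{BSSX} are a ratio of $0.70546$ with edge weights and a ratio of $0.7299$ with vertex weights. The second is notable for passing $1-2\euler^{-2}\approx0.7293$, the limit of the approach of Jaillet and Lu~\cite{JL}. To our knowledge, these have remained the best ratios for polynomial-time algorithms in the two settings (see, e.g., \cite{FLW}).

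Much of the work in~\cite{BSSX} goes into edges of large LP value, which leave their online endpoint with few alternatives. We handle such edges once, in a sampling lemma shared by the two settings. After that lemma, neither analysis distinguishes between kinds of edges or neighborhoods. No result from the literature on online matching is assumed.

\section{Preliminaries and technical challenges.}
\label{sec:prelim}

We are given $G=(U,V,E)$, weights $w_e\ge0$, and positive integers $r_v$ with sum $n$. In each of $n$ rounds, a vertex of type $v$ arrives with probability $r_v/n$, independently of the other rounds. It must at once be discarded or matched, irrevocably, to an unmatched neighbor in $U$. This is the \textbf{edge-weighted} problem. In the \textbf{vertex-weighted} problem, $w_{uv}=w_u$ for every edge $(u,v)$. By splitting $v$ into $r_v$ copies and relabeling each of its arrivals as a uniformly random copy, we may take all $r_v=1$, so that $|V|=n$.

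\xhdr{Competitive ratio and notation.}
The competitive ratio is the worst-case value of $\E[\ALG]/\E[\OPT]$, where $\OPT$ is the maximum weight of a matching of the realized arrivals. As in~\cite{BSSX}, quoted ratios refer to $n\to\infty$. Our theorems give the error term explicitly. We write $\euler$ for the base of the natural logarithm and $x^+$ for $\max(x,0)$.

\subsection{LP benchmark.}

Let $\partial(u)$ be the set of edges at $u$. Put $f_u=\sum_v f_{uv}$ and $f_v=\sum_u f_{uv}$, with $f_{uv}=0$ on non-edges. We use the LP of~\cite{BSSX}, with its constants $1-1/\euler$ and $1-1/\euler^2$ relaxed to $19/30$ and $29/30$. Our guarantees therefore hold against their benchmark too.
\begin{alignat}{2}
\text{maximize}\quad & \sum_{e\in E} w_ef_e \notag\\
\text{subject to}\quad & f_u\le1,\quad f_v\le1 &\qquad& \forall u\in U,\ v\in V \label{con:match}\\
& 0\le f_e\le 19/30 && \forall e\in E \label{con:single}\\
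& f_e+f_{e'}\le 29/30 && \forall u\in U,\ \text{distinct } e,e'\in\partial(u) \label{con:pair}
\end{alignat}
Fix an optimal solution $\ff$, and denote its value by $\LP$.

\begin{lemma}\label{lem:lp}
If $n\ge200$, then $\LP\ge\E[\OPT]$.
\end{lemma}
\begin{proof}
Let $y_{uv}$ be the probability that the offline optimum matches $u$ to an arrival of type $v$. This vector has value $\E[\OPT]$. It satisfies~\eqref{con:match}, since $u$ is matched at most once and $v$ arrives once in expectation. An edge can be used only if its type arrives. Hence $y_e\le1-(1-1/n)^n$, and $y_e+y_{e'}\le1-(1-2/n)^n$ for distinct $e,e'\in\partial(u)$. These bounds decrease with $n$, and at $n=200$ they are below $19/30$ and $29/30$.
\end{proof}

Give each type $v$ three private dummy neighbors of weight $0$, each with value $(1-f_v)/3$, and add them to $U$. From now on $f_v=1$ for every $v$, and the constraints still hold. An arrival matched to a dummy is in reality discarded.

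At most two edges at any $u$ have value above $1/3$. Applying~\eqref{con:single} if there is one, and~\eqref{con:pair} if there are two, gives
\begin{equation}\label{eq:excess}
\sum_v(3f_{uv}-1)^+\le0.9\qquad\forall u\in U.
\end{equation}

\subsection{Overview of the edge-weighted algorithm and contributions.}

The algorithm of~\cite{BSSX} applies dependent rounding to $\ff$ and mixes two tuned subroutines, one favoring small edges and the other large edges. Each subroutine is analyzed configuration by configuration.

Our algorithm instead matches every edge at a rate exactly proportional to $f_e$, at all times. Suppose that a second choice is worth a fraction $m$ of a first choice. We sample lists in which edge $e$ has total worth exactly $(1+m)f_e$. We then attenuate the second choices so that the supposition is true. Arrivals with different first choices form independent streams, so the attenuation probabilities have a closed form.

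This algorithm is adaptive, whereas the edge-weighted algorithm of~\cite{BSSX} is not. It remembers whether each offline vertex has already been a first choice.

\subsection{Overview of the vertex-weighted algorithm and contributions.}

For vertex weights, the proof in~\cite{BSSX} breaks four-cycles in the rounded graph, applies twelve local reweighting rules, and evaluates some thirty types of neighborhood.

We use the same lists as for edge weights and match each arrival to its first free choice. One induction bounds the probability that a set of $k$ offline vertices is entirely free by a geometric sequence in $k$. The case $k=1$ gives the ratio. The gain over $1-2\euler^{-2}$ comes from the constant $1.9<2$ in Lemma~\ref{lem:list}.

\begin{table}[ht]
\centering
\caption{Summary of contributions (polynomial time, integral arrival rates).}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
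\hline
Problem & Brubach et al.~\cite{BSSX} & This paper\\ \hline
Edge-weighted (Section~\ref{sec:edge}) & $0.70546$ & $0.7149$\\ \hline
Vertex-weighted and unweighted (Section~\ref{sec:vertex}) & $0.7299$ & $0.7307$\\ \hline
\end{tabular}
\end{table}

\subsection{LP rounding technique: biased lists.}

Given a type $v$ and a \emph{bias} $b\in[0,1]$, Algorithm~\ref{alg:list} samples a \emph{list} $(A_v,B_v)$ of two distinct neighbors of $v$. We call them the first and second choice.

\begin{algorithm}
\caption{$\BL[v,b]$}\label{alg:list}
\begin{enumerate}
\item Partition the circle $\mathbb R/\mathbb Z$ into half-open arcs, giving each $u$ an arc of length $f_{uv}$.
\item Draw a uniform point $x$. The owners of $x$, $x+\frac13$, $x+\frac23$ form a multiset, the \emph{triple}.
\item If the triple has three distinct members, output a uniformly random ordered pair of distinct members.
\item If the triple is $\{z,z,u\}$, output $(z,u)$ with probability $\frac{2+b}3$ and $(u,z)$ with probability $\frac{1-b}3$.
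\end{enumerate}
\end{algorithm}

Let $N_u$ be the multiplicity of $u$ in the triple. It has mean $3f_{uv}<2$ and equals $\lfloor3f_{uv}\rfloor$ or $\lceil3f_{uv}\rceil$. So $N_u\le2$, the last two steps cover all triples, and $\Pr[N_u=2]=(3f_{uv}-1)^+$.

\begin{lemma}\label{lem:list}
Let $m=b/(1+b)$. For all $u\in U$, $v\in V$, and nonempty $S\subseteq U$,
\begin{description}
\item[(P1)] $\Pr[A_v=u]+m\Pr[B_v=u]=(1+m)f_{uv}$;
\item[(P2)] $\Pr[A_v=u]\ge(1-b)f_{uv}$;
\item[(P3)] $\sum_{v}\Pr[A_v\in S,\ B_v\in S]\le1.9\,(|S|-1)$.
\end{description}
\end{lemma}
\begin{proof}
Condition on a triple containing $u$. The probabilities that $u$ is listed first and second are
\[
\Big(\tfrac13,\tfrac13\Big)\ \text{ or }\ \Big(\tfrac{1-b}3,\tfrac{2+b}3\Big)\quad\text{if }N_u=1,
\qquad\qquad
\Big(\tfrac{2+b}3,\tfrac{1-b}3\Big)\quad\text{if }N_u=2.
\]
Since $b(1-m)=m$, the first entry plus $m$ times the second is always $(1+m)N_u/3$. The first entry is always at least $(1-b)N_u/3$. Taking expectations proves (P1) and (P2).

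Property (P3) is trivial for $|S|=1$. By (P1),
\[
(1+m)\Pr[A_v,B_v\in S]\le\Pr[A_v\in S]+m\Pr[B_v\in S]=(1+m)\sum_{u\in S}f_{uv}.
\]
So the sum in (P3) is at most $|S|$, which suffices for $|S|\ge3$. Finally, let $S=\{u,z\}$. Given the triple, the list lies in $S$ with probability $1$ if the triple is $\{u,u,z\}$ or $\{u,z,z\}$, with probability $1/3$ if it consists of $u$, $z$, and a third vertex, and with probability $0$ otherwise. This probability is at most
\[
\tfrac16(N_u+N_z)+\tfrac12\big(\mathbf 1[N_u=2]+\mathbf 1[N_z=2]\big).
\]
Taking expectations, summing over $v$, and using~\eqref{eq:excess} gives at most $(f_u+f_z)/2+0.9\le1.9$.
\end{proof}

\subsection{Continuous time.}
\label{sec:time}

We describe both algorithms in the \emph{Poisson model}, where the types arrive as independent rate-one Poisson processes on $[0,1]$. Each algorithm fixes a continuous schedule $b:[0,1]\to[0,1]$ with $b(0)=0$. We set
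\[
m(t)=\frac{b(t)}{1+b(t)},\qquad H(t)=\int_0^t\big(1+m(s)\big)\,ds,
\]
and usually omit the argument $t$. The algorithms share two ingredients.
\begin{itemize}
\item \textbf{Lists.} An arrival of type $v$ at time $t$ draws an independent list from $\BL[v,b(t)]$. It can be matched only to a member of this list.
\item \textbf{Clocks.} Each $u$ has an independent Poisson clock of rate $(1-f_u)(1+m)$, simulated by the algorithm. If $u$ is unmatched when its clock rings, it is \emph{retired} and is never matched afterwards. A vertex is \emph{free} if it is neither matched nor retired.
\end{itemize}

The \emph{stream} of $u$ consists of the rings of its clock and the arrivals whose first choice is $u$. By Poisson splitting, the streams are independent Poisson processes. Let $\rho_u(t)$ be the rate of the stream of $u$. Let $\lambda_{zu}(t)=\sum_v\Pr[(A_v,B_v)=(z,u)]$ be the rate of arrivals with list $(z,u)$, so that $\lambda_{zu}\le\rho_z$. Summing (P1) and (P2) over $v$ and adding the clock rate gives
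\begin{equation}\label{eq:balance}
\rho_u+m\sum_{z\ne u}\lambda_{zu}=1+m
\qquad\text{and}\qquad
\rho_u\ge1-b.
\end{equation}
All rate computations below use the fact that a Poisson point at time $t$ is independent of the history before $t$. The next lemma takes us back to $n$ rounds.

\begin{lemma}\label{lem:rounds}
Suppose an algorithm of the above form has expected weight at least $\alpha\LP$ in the Poisson model. Then it can be run in the $n$-round model with expected weight at least $(\alpha-3/\sqrt n)\LP$.
\end{lemma}
\begin{proof}
Sample a rate-$n$ Poisson process $t_1<\dots<t_K$ on $[0,1]$. For $i\le\min(n,K)$, present the $i$th arrival to the algorithm at time $t_i$. Discard any other arrivals. This is a run in the Poisson model, stopped just before its $(n+1)$st arrival if there is one.

In the full run, the types and triples are independent of the times. The weight gained from an arrival is at most $\sum_uN_uw_{uv}$, whose mean over a uniform type $v$ is $3\LP/n$. Stopping therefore loses at most $\E[(K-n)^+]\cdot3\LP/n$ in expectation, and $\E[(K-n)^+]\le\sqrt{\operatorname{Var}K}=\sqrt n$.
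\end{proof}

\subsection{Running time of the algorithms.}

The LP has polynomial size. The triple of a type changes only when one of the three points crosses the end of an arc, so its distribution can be listed explicitly. Each $\lambda_{zu}$ is then a known affine function of $b$, and each $\rho_u$ is a known affine function of $b$ and $m$. Since $mb=b-m$, the integrals needed in Section~\ref{sec:edge} are linear combinations of $t$, $\int_0^tb$, and $\int_0^tm$, all of which are elementary. Both algorithms thus use polynomially many operations, counting real arithmetic, $\exp$, $\ln$, and uniform sampling at unit cost.

\subsection{Related work.}

Karp, Vazirani, and Vazirani~\cite{KVV} introduced online matching and obtained the optimal ratio $1-1/\euler$ for adversarial arrivals. Feldman et al.~\cite{FMMM} beat this ratio in the known I.I.D.\ model by using two choices. We use the Poisson model as Huang and Shu~\cite{HS} did. General reductions like Lemma~\ref{lem:rounds} appear in~\cite{HS,Yan26,DFM}.

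\xhdr{Related work in the vertex-weighted/unweighted settings.}
For integral rates, Jaillet and Lu~\cite{JL} obtained $0.725$ with vertex weights and $1-2\euler^{-2}$ without weights. For arbitrary rates, Huang, Shu, and Yan~\cite{HSY} obtained $0.716$ in polynomial time. D\"utting, Feldman, and Molina~\cite{DFM} recently found the optimal unweighted ratio for arbitrary rates, $1-\euler^{1-\euler}\approx0.8206$. Their bound holds for each offline vertex separately, so it also bears on vertex weights, with a much better constant than ours. It rests on an exact duality between matching and a scheduling problem. Their algorithm is not polynomial-time, and its guarantee does not cover edge weights.

\xhdr{Related work in the edge-weighted setting.}
For integral rates, the first ratio above $1-1/\euler$ was the $0.667$ of Haeupler, Mirrokni, and Zadimoghaddam~\cite{HMZ}. For arbitrary rates, a sequence of papers~\cite{Yan24,QFZW,Yan26} reached $0.662$, and $0.703$ is impossible~\cite{HSY}.

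\xhdr{Sources of the techniques.}
Sampling equally spaced points is systematic sampling~\cite{Madow}. Manshadi, Oveis Gharan, and Saberi~\cite{MOS} used its two-point version for online matching. Random lists built from multiples of $1/3$ are due to~\cite{JL}. The idea of favoring large edges, and the calculation behind~\eqref{eq:excess}, come from~\cite{BSSX}. Factoring the probability that a vertex is free over nearly independent events follows~\cite{JL,HS}.

The closest precedent for Section~\ref{sec:edge} is Yan~\cite{Yan26}, who also attenuates a two-choice rule so that edges are matched at prescribed rates. His attenuation uses joint matching probabilities of the running algorithm, while ours is explicit. The closest precedent for Section~\ref{sec:vertex} is the Poisson online correlated selection of~\cite{HSY}, whose analysis also bounds the probability that a whole set is unmatched. What we add is the time-dependent bias with identity (P1), and the two short analyses that it permits.

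\section{Edge-weighted matching with integral arrival rates.}
\label{sec:edge}

\subsection{Algorithm $\EL$: a $0.7149$-competitive algorithm.}

Take $b(t)=1-\euler^{-t}$, so that $b'=1-b$. For distinct $z,u\in U$ and $t>0$, define
\[
P_z(t)=\exp\Big(-\int_0^t\rho_z\Big),\qquad
Q_{zu}(t)=\exp\Big(-\int_0^tm\lambda_{zu}\Big),\qquad
\theta_{zu}=\frac{m\,Q_{zu}}{Q_{zu}-P_z}.
\]
Thus $P_z(t)$ is the probability that the stream of $z$ has no point before time $t$.

\begin{algorithm}
\caption{$\EL$}\label{alg:edge}
\begin{enumerate}
\item Solve the LP, and generate lists and clocks as in Section~\ref{sec:time}.
\item Send the first point of the stream of $z$ to $z$.
\item If a later point of that stream is an arrival at time $t$ with list $(z,u)$, send it to $u$ with probability $\theta_{zu}(t)$, independently. Otherwise drop the point.
\item Each offline vertex accepts only the first point sent to it. It is matched if that point is an arrival, and retired if it is a ring.
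\end{enumerate}
\end{algorithm}

\subsection{Analysis of algorithm $\EL$.}

\begin{lemma}\label{lem:theta}
For $t>0$ we have $0<\theta_{zu}(t)\le1$. The probability that the stream of $z$ sends nothing to $u$ before time $t$ is $Q_{zu}(t)$.
\end{lemma}
\begin{proof}
By $\lambda_{zu}\le\rho_z$ and~\eqref{eq:balance},
\[
\rho_z-m\lambda_{zu}\ge(1-m)\rho_z\ge\frac{1-b}{1+b}=\frac{d}{dt}\ln(1+b).
\]
Integrating gives $P_z/Q_{zu}\le1/(1+b)=1-m$. Hence $Q_{zu}-P_z\ge mQ_{zu}>0$, which is the first claim.

Let $g(t)$ be the probability in the second claim. An empty stream has sent nothing. So with probability $g-P_z$, the stream of $z$ is nonempty but has sent nothing to $u$. In that state it sends a point to $u$ at rate $\lambda_{zu}\theta_{zu}$. Therefore
\[
g'=-\lambda_{zu}\theta_{zu}\,(g-P_z),\qquad g(0)=1.
\]
This linear equation has bounded coefficients, so its solution is unique. The function $Q_{zu}$ solves it, because $\theta_{zu}(Q_{zu}-P_z)=mQ_{zu}$.
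\end{proof}

\begin{theorem}\label{thm:edge}
For edge-weighted online stochastic matching with integral arrival rates and $n\ge200$, algorithm $\EL$ has competitive ratio at least $\alpha_E-3/\sqrt n$, where
\[
\alpha_E=1-\frac{\sqrt{2\euler-1}}{\euler^2}>0.7149.
\]
\end{theorem}
\begin{proof}
We show that in the Poisson model each edge $(u,v)$ is matched with probability exactly $\alpha_Ef_{uv}$. Lemmas~\ref{lem:lp} and~\ref{lem:rounds} then give the theorem.

Vertex $u$ is free just before time $t$ if and only if its own stream is still empty and no other stream has sent it a point. What a stream sends depends only on that stream and its own coins, so these conditions are independent. By Lemma~\ref{lem:theta} and~\eqref{eq:balance},
\[
\Pr[u\text{ is free}]=P_u\prod_{z\ne u}Q_{zu}=\euler^{-H}.
\]

Consider an arrival of type $v$ at time $t$. If $u$ is its first choice, it is matched to $u$ exactly when $u$ is free, which has probability $\euler^{-H}$. If its list is $(z,u)$, it is matched to $u$ exactly when $u$ is free, the stream of $z$ has an earlier point, and the coin in Step~3 succeeds. By the same independence, this has probability
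\[
\theta_{zu}\,(Q_{zu}-P_z)\;P_u\prod_{z'\ne z,u}Q_{z'u}=m\,\euler^{-H}.
\]
By (P1), edge $(u,v)$ is therefore matched at rate
\[
\big(\Pr[A_v=u]+m\Pr[B_v=u]\big)\,\euler^{-H}=f_{uv}\,H'\euler^{-H}.
\]
The integral of this rate over $[0,1]$ is $f_{uv}(1-\euler^{-H(1)})$. Finally,
\[
H(1)=\int_0^1\Big(2-\frac1{2-\euler^{-t}}\Big)\,dt=2-\tfrac12\ln(2\euler-1),
\]
so $1-\euler^{-H(1)}=\alpha_E=0.71494\ldots$
\end{proof}

\section{Vertex-weighted matching with integral arrival rates.}
\label{sec:vertex}

\subsection{Algorithm $\VL$: a $0.7307$-competitive algorithm.}

Take $b(t)=\min\{1,\,10(\euler^{t/10}-1)\}$. This schedule satisfies $b'=1+b/10$ until it reaches $1$ at time $\tau=10\ln1.1<1$, and is constant afterwards. Since $(1+b/10)/(1+b)=1-0.9\,m$, we have
\begin{equation}\label{eq:schedule}
\frac{d}{dt}\ln(1+b)\le1-0.9\,m\quad\text{for }t\ne\tau,\qquad\text{with equality for }t<\tau.
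\end{equation}

\begin{algorithm}
\caption{$\VL$}\label{alg:vertex}
\begin{enumerate}
\item Solve the LP, and generate lists and clocks as in Section~\ref{sec:time}.
\item Match each arrival to the first free vertex on its list. Discard it if neither is free.
\end{enumerate}
\end{algorithm}

\subsection{Analysis of algorithm $\VL$.}

Let $q_S(t)$ be the probability that every vertex of $S$ is free at time $t$.

\begin{lemma}\label{lem:sets}
For every $S\subseteq U$ of size $k\ge1$ and every $t\in[0,1]$,
\[
q_S\le\psi_k:=\euler^{-H}(1-m)^{k-1}.
\]
\end{lemma}
\begin{proof}
We use downward induction on $k$. Put $\rho=\sum_{u\in S}\rho_u$ and $\mu=\sum_{z\notin S,\,u\in S}\lambda_{zu}$. A set $S$ that is entirely free loses a vertex in exactly two ways. Either a point occurs in the stream of some $u\in S$, or an arrival has list $(z,u)$ with $u\in S$, $z\notin S$, and $z$ not free. Hence
\begin{equation}\label{eq:q}
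q_S'=-\rho\,q_S-\sum_{z\notin S,\,u\in S}\lambda_{zu}\big(q_S-q_{S\cup\{z\}}\big)
\le-(\rho+\mu)\,q_S+\mu(1-m)\psi_k.
\end{equation}
The inequality uses the induction hypothesis $q_{S\cup\{z\}}\le\psi_{k+1}=(1-m)\psi_k$. In the base case $S=U$ the sum is empty and no hypothesis is needed.

Now sum the identity in~\eqref{eq:balance} over $u\in S$, and apply (P3) and then~\eqref{eq:schedule}. Recalling that $1-m=1/(1+b)$, we get, for $t\ne\tau$,
\[
\rho+m\mu=k(1+m)-m\sum_{\substack{z,u\in S\\ z\ne u}}\lambda_{zu}
\ \ge\ (1+m)+(k-1)(1-0.9\,m)\ \ge\ -\frac{\psi_k'}{\psi_k}.
\]
Equivalently, $\psi_k'\ge-(\rho+\mu)\psi_k+\mu(1-m)\psi_k$. Subtracting this from~\eqref{eq:q} gives
\[
(q_S-\psi_k)'\le-(\rho+\mu)(q_S-\psi_k).
\]
So the continuous function $(q_S-\psi_k)\exp\big(\int_0^t(\rho+\mu)\big)$ is nonincreasing. It is $0$ at $t=0$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:vertex}
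For vertex-weighted online stochastic matching with integral arrival rates and $n\ge200$, algorithm $\VL$ has competitive ratio at least $\alpha_V-3/\sqrt n$, where $\alpha_V=1-\euler^{-H(1)}>0.7307$.
\end{theorem}
\begin{proof}
Work in the Poisson model and fix $u$. Lemma~\ref{lem:sets} gives $q_{\{u\}}\le\euler^{-H}$. So by time $1$, the vertex $u$ is matched or retired with probability at least $\alpha_V$. It is retired with probability
\[
\int_0^1(1-f_u)(1+m)\,q_{\{u\}}\,dt\le(1-f_u)\int_0^1H'\euler^{-H}\,dt=(1-f_u)\,\alpha_V.
\]
It is therefore matched with probability at least $\alpha_Vf_u$. The expected weight is at least $\alpha_V\sum_uw_uf_u=\alpha_V\LP$, and Lemmas~\ref{lem:lp} and~\ref{lem:rounds} give the stated ratio.

It remains to evaluate $H(1)$. Integrating~\eqref{eq:schedule} over $[0,\tau]$ gives $\ln2=\tau-0.9\int_0^\tau m$, and $m=1/2$ on $[\tau,1]$. Thus
\[
H(1)=1+\tfrac{10}9(\tau-\ln2)+\tfrac12(1-\tau)=1.31228\ldots,
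\qquad\text{so}\qquad\alpha_V=0.73079\ldots\qedhere
\]
\end{proof}

\section{Conclusion and future directions.}

For all sufficiently large $n$, the ratios in Theorems~\ref{thm:edge} and~\ref{thm:vertex} exceed the edge-weighted and vertex-weighted guarantees of~\cite{BSSX}. We have not revisited the separate results of that paper on stochastic rewards.

Our constants were chosen to keep the proofs short and have not been optimized. It would be interesting to find an equally explicit edge-weighted algorithm that reaches $1-2\euler^{-2}$, and to learn whether an identity like (P1) for longer lists can bring polynomial-time algorithms closer to the ratio of~\cite{DFM}.

\end{document}
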